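\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ux}{\underline{x}}
\newcommand{\ov}{\overline}

\begin{document}

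\title[Sharp bounds for trivial vanishing]{Sharp multiplicity bounds for trivial vanishing of (co)homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Cohen-Macaulay local ring of multiplicity $e$, codimension $c$, and Loewy length $\ell$. We show that if $e\ls 2c+\ell-4$, then $\Tor^R_i(M,N)$ vanishes for all large $i$ only when $M$ or $N$ has finite projective dimension. For Gorenstein rings with $c\gs 3$ it suffices that $e\ls 2c+\ell-3$. Both bounds are optimal. Lyle and Monta\~no obtained the first for generalized Golod rings; we remove that hypothesis, and also give a version for rings that are not Cohen-Macaulay. Beyond these bounds we establish a dichotomy for the growth of Betti numbers, and we prove the Auslander-Reiten conjecture when $e\ls 3c+\ell-6$, or when $R$ is Gorenstein and $e\ls 4c+\ell-9$. This includes all Gorenstein rings with $\m^4=0$.
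\end{abstract}

\keywords{Cohen-Macaulay rings, Ext, Tor, Betti numbers, curvature, Auslander-Reiten conjecture.}
\subjclass[2020]{13D07, 13D02, 13H10, 13H15.}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring. We ask when the following implications hold for all finitely generated $R$-modules $M$ and $N$.
\begin{enumerate}
\item If $\Tor_i^R(M,N)=0$ for $i\gg0$, then one of $M$, $N$ has finite projective dimension.
\item If $\Ext^i_R(M,N)=0$ for $i\gg0$, then $M$ has finite projective dimension or $N$ has finite injective dimension.
\end{enumerate}
The first implies the second; see \cite[Theorem 3.2]{LM} for Cohen-Macaulay (CM) rings and \cite[Proposition 6.5]{AINS} in general. As in \cite{JS,LM}, we say that $R$ satisfies \emph{trivial vanishing} if they hold. Such rings are called Tor-friendly in \cite{AINS}. They satisfy the following conjecture.

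\begin{conjecture}[Auslander-Reiten \cite{AR}]\label{ARC}
If $M$ is a finitely generated $R$-module and $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$, then $M$ is free.
\end{conjecture}

A counterexample over a noncommutative Artin algebra was announced in \cite{OAI}. To our knowledge the commutative case is open.

Trivial vanishing holds for hypersurfaces (\cite{HW,Mil}) and Golod rings (\cite{Jor}). It fails in codimension at least two when the completion has an embedded deformation (\cite{Seg}). Huneke, \c{S}ega, and Vraciu studied it for rings with $\m^3=0$ (\cite{HSV}), and further classes are treated in \cite{AINS,SG}.

Suppose $R$ is CM of multiplicity $e$, codimension $c$, and Loewy length $\ell$ (see Remark \ref{red}). Lyle and Monta\~no \cite[Theorem A]{LM} proved trivial vanishing when
\[
e<\tfrac12\big(4c+2\ell-1-\sqrt{8c+4\ell-3}\big),
\]
and also when $R$ is generalized Golod and $e\ls 2c+\ell-4$. The generalized Golod hypothesis serves to make the ratios of consecutive Betti numbers converge. More recently, Puthenpurakal \cite{Put} gave a criterion in terms of the curvature of the residue field, namely $\curv(k)>e/2-1$. Together with an inequality of Gasharov and Peeva \cite{GP}, it reaches the bound $2c+\ell-4$ when $\ell\ls4$, but not when $\ell$ is large.

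Our first theorem determines the exact threshold; see Corollary \ref{mainCM}, Theorem \ref{gor}, and Example \ref{sharp}.

\begin{thma}
Let $R$ be a CM local ring that satisfies one of the following conditions.
\begin{enumerate}
\item $e\ls 2c+\ell-4$.
\item $R$ is Gorenstein, $c\gs3$, and $e\ls 2c+\ell-3$.
\end{enumerate}
Then $R$ satisfies trivial vanishing. Bound $(1)$ is optimal for every $c\gs2$ and $\ell\gs3$, and bound $(2)$ is optimal for every $c\gs3$ and $\ell\gs4$.
\end{thma}

The CM hypothesis in (1) can be removed as well, if the multiplicity is replaced by the total length of Koszul homology; see Theorem \ref{general}.

\begin{thmb}
Let $R$ be any local ring and $\ux$ a finite sequence in $\m$ such that $R/(\ux)$ is Artinian, of embedding dimension $c$ and Loewy length $\ell$. If the Koszul homology $\bigoplus_iH_i(\ux;R)$ has length at most $2c+\ell-4$, then $R$ satisfies trivial vanishing.
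\end{thmb}

We can also describe how trivial vanishing may fail well past the threshold; see Theorem \ref{dich}. For rings with $\m^3=0$, results of this kind go back to Lescot \cite{Les}.

\begin{thmc}
Let $R$ be a CM local ring with $e<(\frac c2+1)^2+\ell-3$, and let $r$ be the smaller root of $z^2-cz+(e-c-\ell+2)$. If $M$ has infinite projective dimension, then either $\beta_{n+1}(M)\ls r\beta_n(M)$ for all $n\gs\dim R$, or $\beta_n(M)$ lies between two positive constant multiples of $\curv(k)^n$. If $M$ and $N$ are both of the second kind, then $\Tor_i^R(M,N)\ne0$ for infinitely many $i$.
\end{thmc}

Conjecture \ref{ARC} is proved in \cite[Theorem C]{LM} for CM rings with $e\ls\frac74c+1$ or $e\ls8$, and for Gorenstein rings with $e\ls c+6$ or $e\ls11$. For graded cases, including generic Gorenstein algebras of socle degree three, see \cite{Seg2,Lyle}. We prove it in a range where trivial vanishing often fails; see Theorem \ref{mainAR} and Corollary \ref{corAR}.

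\begin{thmd}
Let $R$ be a CM local ring that satisfies one of the following conditions.
\begin{enumerate}
\item $e\ls 3c+\ell-6$.
\item $R$ is Gorenstein and $e\ls 4c+\ell-9$.
\end{enumerate}
Then Conjecture \ref{ARC} holds for $R$. As a consequence, it holds for CM rings with $e\ls\max\{3c-2,10\}$, and for Gorenstein rings with $e\ls\max\{4c-4,16\}$ or $\ell\ls4$.
\end{thmd}

This covers all the cases listed as open in \cite[Remark 5.5]{LM}. It falls short of the full conjecture, which for CM rings would follow from any bound superlinear in $c$ (Remark \ref{limit}).

Two of our tools come from earlier work: the Gasharov-Peeva inequality, and the embedding of a tensor product of syzygies into $\m^2$ times a free module, used in \cite[Lemma 4.1]{LM}. We add an averaging lemma, which makes the convergence of ratios unnecessary, and a bound on the total number of generators in a chain of submodules. These are in Section \ref{prelim}. Section \ref{tv} proves Theorems B and A(1). Section \ref{main} contains Theorems C and A(2) and the examples. Section \ref{ARsec} is devoted to Theorem D.

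\section{Notation and preliminary results}\label{prelim}

All rings are commutative and Noetherian, and all modules are finitely generated. We write $\lambda(M)$ for length, $\mu(M)$ for the minimal number of generators, $\Omega_nM$ for the $n$th syzygy in a minimal free resolution, and $\beta_n(M)=\mu(\Omega_nM)$. The \emph{curvature} of $M$ is $\curv(M)=\limsup_n\beta_n(M)^{1/n}$. It is finite (\cite[4.1.5, 4.1.9]{Avr}), and it is at least $1$ if $M$ has infinite projective dimension.

When $R$ is Artinian, we set
\[
e=\lambda(R),\qquad c=\mu(\m),\qquad \ell=\min\{i\mid\m^i=0\},\qquad a=e-c-\ell+2 .
\]
Note that $a\gs1$. We write $\omega$ for the injective hull of $k$, and $M^\vee=\Hom_R(M,\omega)$. Over such a ring, modules of finite projective dimension are free.

\begin{remark}\label{red}
Let $R$ be CM of dimension $d$. If $k$ is finite, replace $R$ by the faithfully flat extension $R[X]_{\m R[X]}$. Let $\ux$ be a regular sequence generating a minimal reduction of $\m$. The ring $\ov R=R/(\ux)$ is Artinian of length $e(R)$ and embedding dimension $\codim(R)$, and it is Gorenstein if and only if $R$ is. Following \cite[Definition 2.5]{LM}, the \emph{Loewy length} $\ell$ of $R$ is the largest Loewy length of such a ring $\ov R$. We fix $\ux$ attaining it, so that $R$ and $\ov R$ have the same $e$, $c$, $\ell$, and $a$.

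Let $M$ and $N$ be maximal CM modules, for instance $d$th syzygies. Then $\ov M=M/\ux M$ has the same Betti numbers over $\ov R$ as $M$ has over $R$. Moreover,
\[
\Tor_n^{\ov R}(\ov M,\ov N)\cong\Tor_n^R(M,\ov N),\qquad \Ext^n_{\ov R}(\ov M,\ov N)\cong\Ext^n_R(M,\ov N).
\]
The first module is zero if $\Tor_i^R(M,N)=0$ for $n-d\ls i\ls n$, and the second is zero if $\Ext^i_R(M,N)=0$ for $n\ls i\ls n+d$. Finally, $P^R_k(t)=(1+t)^dP^{\ov R}_k(t)$ by \cite[3.3.5]{Avr}, so $k$ has the same curvature over both rings.
\end{remark}

The next lemma allows us to replace Betti numbers by powers of the curvature in any linear inequality.

\begin{lemma}\label{avg}
Let $(b_n)$ be positive real numbers with $0<\gamma:=\limsup b_n^{1/n}<\infty$, and let $u_0,\dots,u_m\in\mathbb R$. If $\sum_pu_pb_{n+p}\gs0$ for all $n\gg0$, then $\sum_pu_p\gamma^p\gs0$.
\end{lemma}

\begin{proof}
After shifting the sequence and replacing $b_n$ by $b_n\gamma^{-n}$ and $u_p$ by $u_p\gamma^p$, we may assume that $\gamma=1$ and that the inequality holds for all $n\gs0$. Fix $0<q<1$ and consider the convergent series
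\[
S_p(N)=\sum_{n\gs0}q^{|n-N|}b_{n+p}.
\]
Then $\sum_pu_pS_p(N)\gs0$. With $C=\sum_{n<m}q^{-n}b_n$ we have
\[
q^p\big(S_0(N)-Cq^N\big)\ls S_p(N)\ls q^{-p}S_0(N)\qquad(0\ls p\ls m).
\]
Since $S_0(N)\gs b_N$ and $\gamma=1$, there is a sequence of integers $N$ along which $q^N/S_0(N)\to0$. Along a subsequence, each $S_p(N)/S_0(N)$ tends to some $\theta_p\in[q^p,q^{-p}]$. Thus $\sum_pu_p\theta_p\gs0$. Now let $q\to1$.
\end{proof}

Part (1) of the following lemma iterates the familiar bound $\mu(L)\ls\lambda(P/zP)$ for $L\subseteq P$ (cf.\ \cite{Wat}). Part (3) is \cite[2.1]{GP}.

\begin{lemma}\label{layers}
Let $R$ be Artinian, and let $L_1,\dots,L_s$ be submodules of a module $P$ with $L_{i+1}\subseteq\m L_i$ for all $i<s$.
\begin{enumerate}
\item $\sum_i\mu(L_i)\ls\lambda(P/z_1\cdots z_sP)$ for all $z_1,\dots,z_s\in\m$.
\item If $P=R^b$ or $P=\omega^b$, then $\sum_i\mu(L_i)\ls(e-\ell+s)b$.
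\item Every submodule $L$ of $\m^2R^b$ has $\mu(L)\ls ab$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we induct on $s$, the case $s=0$ being trivial. Applying the inductive hypothesis to $\m L_1$ gives
\begin{align*}
\lambda(z_1\cdots z_sP)&\ls\lambda(P/L_1)+\lambda(z_2\cdots z_s\m L_1)\\
&\ls\lambda(P/L_1)+\lambda(\m L_1)-\sum_{i\gs2}\mu(L_i)=\lambda(P)-\sum_{i\gs1}\mu(L_i).
\end{align*}

If $s\gs\ell$, then (2) is immediate from (1). Otherwise choose $z_1,\dots,z_{\ell-1}\in\m$ with nonzero product. The module $Q=R$ or $Q=\omega$ is faithful of length $e$. So $z_1\cdots z_sQ$ is not killed by $\m^{\ell-1-s}$, and has length at least $\ell-s$. This gives (2).

For (3), apply (2) to the chain $R^b$, $\m R^b$, $L$.
\end{proof}

Let $R$ be Artinian and $X=R^p/U$, where $U\subseteq\m R^p$ is generated by $q$ elements. Since $\m X=\m R^p/U$, we have
\begin{equation}\label{pres}
\mu(\m X)\gs cp-q .
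\end{equation}
Taking $X=\Omega_{n+1}M$ and using Lemma \ref{layers}(3), we recover the inequality of Gasharov and Peeva \cite[2.2]{GP}:
\begin{equation}\label{GP}
c\beta_{n+1}(M)-\beta_{n+2}(M)\ls\mu(\m\Omega_{n+1}M)\ls a\beta_n(M)\qquad(n\gs0).
\end{equation}

\section{Trivial vanishing}\label{tv}

In this section $R$ is an arbitrary local ring.

\begin{thm}\label{general}
Let $\ux=x_1,\dots,x_d$ be a sequence in $\m$ such that $\ov R=R/(\ux)$ is Artinian. Let $c$ and $\ell$ be the embedding dimension and Loewy length of $\ov R$. If $\sum_i\lambda(H_i(\ux;R))\ls2c+\ell-4$, then $R$ satisfies trivial vanishing.
\end{thm}

\begin{proof}
For an $R$-module $X$, write $\ov X=X/\ux X$ and $h_i(X)=\lambda(H_i(\ux;X))$. Set $h_i=h_i(R)$ and $t=\sum_{i\gs1}h_i$, and let $a=h_0-c-\ell+2$ be the invariant of $\ov R$. The hypothesis says that $a+t\ls c-2$. In particular $c\gs3$.

If $0\to X'\to Y\to X\to0$ is exact, then $h_i(X')\ls h_i(Y)+h_{i+1}(X)$, and the kernel of $\ov{X'}\to\ov Y$ has length at most $h_1(X)$. When $\Tor^R_{>0}(M,L)=0$, we can apply this to the exact sequences
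\[
0\to\Omega_nM\otimes L\to L^{\beta_{n-1}(M)}\to\Omega_{n-1}M\otimes L\to0 .
\]
As $h_i(-)=0$ for $i>d$, iteration gives
\begin{equation}\label{kos}
h_i(\Omega_nM\otimes L)\ls\sum_{p=0}^dh_{i+p}(L)\,\beta_{n-1-p}(M)\qquad(n>d).
\end{equation}

Suppose that $M$ and $N$ have infinite projective dimension and $\Tor^R_i(M,N)=0$ for $i\gg0$. Replacing $M$ by a syzygy, we may assume that this holds for all $i>0$. Let $F$ and $G$ be their minimal resolutions, $b_n$ and $b'_n$ their Betti numbers, and $\alpha$ and $\alpha'$ their curvatures.

We first bound the curvatures from below. The map $\m\,\ov{\Omega_{n+1}M}\to\m^2\ov{F_n}$ has kernel of length at most $h_1(\Omega_nM)$. Use \eqref{pres} and Lemma \ref{layers}(3) over $\ov R$, and \eqref{kos} with $L=R$. For $n>d$ we get
\[
cb_{n+1}-b_{n+2}\ls\mu\big(\m\,\ov{\Omega_{n+1}M}\big)\ls ab_n+\sum_{p=1}^dh_pb_{n-p}.
\]
Lemma \ref{avg} and $\alpha\gs1$ now yield $c\alpha-\alpha^2\ls a+t\ls c-2$. Equivalently, $(\alpha-1)(\alpha-c+1)\gs1$. Hence $\alpha>c-1\gs2$, and likewise $\alpha'>c-1$.

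Next we bound their product from above. For $i,j>d$ consider the maps
\[
\ov{\Omega_{i+1}M\otimes\Omega_{j+1}N}\longrightarrow\ov{F_i\otimes\Omega_{j+1}N}\longrightarrow\ov{F_i\otimes G_j}.
\]
The first module needs $b_{i+1}b'_{j+1}$ generators, and its image lies in $\m^2\,\ov{F_i\otimes G_j}$. By \eqref{kos}, the two kernels have lengths at most
\begin{align*}
h_1(\Omega_iM\otimes\Omega_{j+1}N)&\ls\sum_{p\gs1,\,q\gs0}h_{p+q}b_{i-p}b'_{j-q},\\
b_i\,h_1(\Omega_jN)&\ls\sum_{q\gs1}h_qb_ib'_{j-q},
\end{align*}
respectively. By Lemma \ref{layers}(3),
\[
b_{i+1}b'_{j+1}\ls ab_ib'_j+\sum_{m=1}^dh_m\sum_{p+q=m}b_{i-p}b'_{j-q}.
\]
Apply Lemma \ref{avg} first in $j$ and then in $i$. Since $\alpha,\alpha'>2$, we obtain
\[
\alpha\alpha'\ls a+\sum_{m=1}^d(m+1)2^{-m}h_m\ls a+t\ls c-2 .
\]
This contradicts $\alpha\alpha'>(c-1)^2$.
\end{proof}

\begin{cor}\label{mainCM}
A CM local ring with $e\ls2c+\ell-4$ satisfies trivial vanishing.
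\end{cor}

\begin{proof}
Take $\ux$ as in Remark \ref{red}. Its Koszul homology is $\ov R$, which has length $e$.
\end{proof}

\section{Main results}\label{main}

From now on $R$ is CM. We say that a module $M$ has \emph{extremal growth} if there are constants $C_1,C_2>0$ with
\[
C_1\curv(k)^n\ls\beta_n(M)\ls C_2\curv(k)^n\qquad\text{for all }n\gg0 .
\]
The hypothesis $4a<c^2$ in the next theorem is the inequality of Theorem C.

\begin{thm}\label{dich}
Let $R$ be CM of dimension $d$ with $4a<c^2$, and let $r<s$ be the roots of $z^2-cz+a$. Every module $M$ of infinite projective dimension satisfies exactly one of the following.
\begin{enumerate}
\item[(a)] $\beta_{n+1}(M)\ls r\beta_n(M)$ for all $n\gs d$.
\item[(b)] $\liminf_n\beta_{n+1}(M)/\beta_n(M)\gs s$, and $M$ has extremal growth.
\end{enumerate}
If $M$ and $N$ both satisfy \textup{(b)}, then for every $n\gg0$ one of the modules $\Tor^R_i(M,N)$ with $n\ls i\ls n+d$ is nonzero.
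\end{thm}

\begin{proof}
By Remark \ref{red}, applied to $d$th syzygies, we may assume $R$ is Artinian. Set $\rho_n=\beta_{n+1}(M)/\beta_n(M)$. By \eqref{GP},
\begin{equation}\label{phi}
\rho_{n+1}\gs\varphi(\rho_n),\qquad\text{where }\varphi(z)=c-a/z .
\end{equation}
The function $\varphi$ is increasing on $(0,\infty)$, and its iterates at any point $z>r$ converge to $s$. So if (a) fails, then $\liminf\rho_n\gs s$. Call such a module \emph{fast}. The module $k$ is fast, because its first ratio is $c=r+s>r$.

Let $M$ and $N$ be fast, with minimal resolutions $F$ and $G$. For $i,j\gs1$, the natural map $\Omega_iM\otimes\Omega_jN\to F_{i-1}\otimes G_{j-1}$ has kernel $\Tor^R_{i+j}(M,N)$ and image in $\m^2(F_{i-1}\otimes G_{j-1})$. By Lemma \ref{layers}(3),
\[
\lambda(\Tor^R_{i+j}(M,N))\gs\beta_i(M)\beta_j(N)-a\beta_{i-1}(M)\beta_{j-1}(N).
\]
Since $a=rs<s^2$, there are $\varepsilon>0$ and $n_0$ such that
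\begin{equation}\label{super}
\lambda(\Tor^R_{i+j}(M,N))\gs\varepsilon\beta_i(M)\beta_j(N)\qquad(i,j\gs n_0).
\end{equation}
This proves the assertion about Tor.

It remains to show that a fast module $M$ has extremal growth. For all $i$ and $j$,
\[
\beta_{i+j}(M)=\beta_j(\Omega_iM)\ls\lambda(\Omega_iM)\beta_j(k)\ls e\beta_i(M)\beta_j(k).
\]
Combining this with \eqref{super} for $N=k$ gives
\begin{equation}\label{both}
\varepsilon\beta_i(M)\beta_j(k)\ls\beta_{i+j}(M)\ls e\beta_i(M)\beta_j(k)\qquad(i,j\gs n_0).
\end{equation}
First take $M=k$. The sequence $e\beta_n(k)$ is submultiplicative, so by Fekete's lemma $\beta_n(k)^{1/n}$ converges to $\kappa=\curv(k)$ and $\kappa^j\ls e\beta_j(k)$. Also $(\varepsilon\beta_j(k))^m\ls\varepsilon\beta_{mj}(k)$ for $j\gs n_0$ and $m\gs1$, so $\varepsilon\beta_j(k)\ls\kappa^j$. Thus $k$ has extremal growth. Fixing $i$ in \eqref{both} gives the same conclusion for $M$.
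\end{proof}

Part (2) of the next corollary removes the generalized Golod hypothesis from \cite[Theorem 4.3(1)]{LM}. The alternative between constant and exponential growth in this case is due to Peeva \cite{Pee}.

\begin{cor}\label{boundary}
Let $R$ be a CM local ring.
\begin{enumerate}
\item If $e\ls2c+\ell-4$, every module of infinite projective dimension has extremal growth.
\item If $c\gs3$, $e=2c+\ell-3$, and $\Tor_i^R(M,N)=0$ for $i\gg0$, then the Betti numbers of $M$ or of $N$ are eventually constant.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) we have $a\ls c-2$, so $r<1<s$ and alternative (a) is impossible. In (2) we have $r=1$ and $s=c-1$.
\end{proof}

For Gorenstein rings, alternative (a) does not occur at the boundary either.

\begin{thm}\label{gor}
Let $R$ be Gorenstein with $c\gs3$ and $e\ls2c+\ell-3$. Then every module of infinite projective dimension has extremal growth, and $R$ satisfies trivial vanishing.
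\end{thm}

\begin{proof}
By Corollaries \ref{mainCM} and \ref{boundary} we may assume $e=2c+\ell-3$, so $a=c-1$ and $r=1$. By Theorem \ref{dich} and Remark \ref{red}, it suffices to show that, when $R$ is Artinian, no module $M$ has all its Betti numbers equal to some $b>0$. Suppose $M$ is such a module, with minimal resolution $(F,\partial)$.

We have $\ell\gs4$. Indeed, $\ell\ls2$ would give $c\ls1$, and $\ell=3$ would give $c+2=e=2c$. Call $x\in\m$ \emph{general} if $x\m^{\ell-2}\ne0$. The general elements form the complement of a proper subideal of $\m$, so they generate $\m$. If $x$ is general, then $\lambda(x\m^j)\gs\ell-1-j$ for all $j$.

Let $x$ be general and set $J=(0:x)\cap\m^2$. Then $\lambda(J)=\lambda(\m^2)-\lambda(x\m^2)\ls c-1$. For $n\gs0$, put $L=\m\Omega_{n+1}M\subseteq\m^2F_n$. By \eqref{GP},
\[
(c-1)b\ls\mu(L)\ls\lambda(L/xL)=\lambda(0:_Lx)\ls\lambda(JF_n)\ls(c-1)b .
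\]
Equality holds throughout, and therefore
\begin{equation}\label{eq}
\lambda(x\m^2)=\ell-3\qquad\text{and}\qquad JF_n\subseteq\m\Omega_{n+1}M .
\end{equation}
In particular $\partial_1(JF_1)=0$. Since $R$ is Gorenstein, the entries of $\partial_1$ lie in $(0:J)=(x)+(0:\m^2)$. This is true for every general $x$.

Set $\fa=\m^2+(0:\m^2)$. The socle of $R$ is $\m^{\ell-1}\subseteq\m^3$, so $\m\fa=\m^3$. We claim that $\mu(\m^2)=1$. This is clear if $\lambda(\m/\fa)\ls1$. Otherwise, choose general elements $x,x'$ that are linearly independent in $\m/\fa$. The entries of $\partial_1$ then lie in $(\fa+(x))\cap(\fa+(x'))=\fa$. Hence $\m\Omega_1M\subseteq\m^3F_0$, and \eqref{eq} gives $J\subseteq\m^3$. Thus
\[
\ell-3=\lambda(\m^2/J)=\mu(\m^2)+\lambda(\m^3/J)=\mu(\m^2)+\lambda(x\m^3)\gs\mu(\m^2)+\ell-4,
\]
which proves the claim.

Now $\m^2$ is generated by one product $uv$ with $u,v\in\m$, so $\m^{i+2}=u^i\m^2$ is principal for all $i\gs0$. Hence $e=c+\ell-1$, which forces $c=2$. This is a contradiction.
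\end{proof}

\subsection{Examples}

We first show that Theorem A is optimal. The rings below have embedded deformations, so their failure of trivial vanishing also follows from \cite{Seg}; we give explicit modules.

\begin{example}\label{sharp}
Let $k$ be an infinite field and $S=k[[t]]^m$. Let $(Q,\n)$ be a local $k$-subalgebra of finite codimension in $S$. Suppose $g,h\in\n$ have all components nonzero, and both have order one in the last component. Put $R=Q/(gh)$. Its length is $\lambda(S/ghS)$, the sum of the orders of the components of $gh$, and its embedding dimension is that of $Q$.

The module $M=R/(g)$ has a minimal resolution whose maps are alternately $g$ and $h$. The last projection makes $N=k[t]/(t^2)$ a cyclic $R$-module, on which $g$ and $h$ act as nonzero multiples of $t$. Hence $\Tor_i^R(M,N)=0$ for all $i>0$. If $\lambda(R)>2$, neither module is free, so trivial vanishing fails.

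(1) Let $c\gs2$ and $\ell\gs3$. Take $m=c$ and $Q=k+tS$, which has embedding dimension $c$. Let $g=(t,\dots,t)$ and $h=(t^{\ell-2},t,\dots,t)$. Then
\[
\lambda(R)=(\ell-1)+2(c-1)=2c+\ell-3 .
\]
We have $\n^\ell\subseteq gh\,\n$. The element $(t^{\ell-1},0,\dots,0)$ of $\n^{\ell-1}$ is not in $ghQ$, because $(1,0,\dots,0)\notin Q$. So $R$ has Loewy length $\ell$.

(2) Let $c\gs3$ and $\ell\gs4$. Take $m=c+1$ and $Q=k+tH+t^2S$, where $H\subseteq k^{c+1}$ is the hyperplane of vectors with coordinate sum zero. Products of pairs of vectors in $H$ span $k^{c+1}$. Hence $\n^j=t^jS$ for $j\gs2$, and $Q$ has embedding dimension $c$. The conductor of $Q$ is $t^2S$, and $\lambda(S/t^2S)=2\lambda(Q/t^2S)$, so $Q$ is Gorenstein (\cite{Bass}).

Choose $g,h\in Q$ whose components have orders $(1,\dots,1)$ and $(\ell-3,1,\dots,1)$. Then $R$ is Gorenstein and
\[
\lambda(R)=(\ell-2)+2c=2c+\ell-2 .
\]
We have $\n^\ell\subseteq gh\,\n^2$. The element $(t^{\ell-1},0,\dots,0)$ is not in $ghQ$, because $(1,0,\dots,0)\notin H$. So $R$ has Loewy length $\ell$.
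\end{example}

\begin{example}
The strict inequality in Theorem \ref{dich} is necessary. Let
\[
R=k[y_1,\dots,y_m]/(\underline y)^2\otimes_kk[z_1,\dots,z_m]/(\underline z)^2 .
\]
Here $4a=c^2$ and $\curv(k)=m$. The modules $R/(\underline y)$ and $R/(\underline z)$ have Betti numbers $m^n$, so they have extremal growth, yet their higher Tor modules all vanish.
\end{example}

\section{The Auslander-Reiten conjecture}\label{ARsec}

Suppose that $\Ext^i_R(M,M\oplus R)=0$ for $i\gg0$. We will tensor the resolution of $M$ with a piece of its dual, in which the Betti numbers appear in reverse order. The next lemma extracts numerical information from such a product.

\begin{lemma}\label{four}
Let $R$ be Artinian and assume $\Tor_1^R(X,Y)=\Tor_2^R(X,Y)=0$. Set $f_i=\beta_i(X)$ and $g_i=\beta_i(Y)$, and put
\[
u=f_1g_0+f_0g_1,\qquad v=f_2g_0+f_1g_1+f_0g_2,\qquad w=f_2g_1+f_1g_2 .
\]
Then the following hold.
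\begin{enumerate}
\item $f_1g_1\ls af_0g_0$.
\item $u+f_1g_1\ls\lambda(\m/xy\m)f_0g_0$ for all $x,y\in\m$.
\item $(cu-v)+(cf_1g_1-w)\ls(a+1)f_0g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ and $G$ be the minimal resolutions of $X$ and $Y$, and set $E=F_0\otimes G_0$. Let $K\subseteq\m E$ be the image of $(F\otimes G)_1$. Since $\Tor_1^R(X,Y)=0$, we have $K\cong\coker((F\otimes G)_2\to(F\otimes G)_1)$. Thus $\mu(K)=u$, and $\mu(\m K)\gs cu-v$ by \eqref{pres}.

Let $W$ be the image of $\partial\otimes\partial\colon F_1\otimes G_1\to E$. Since $\Tor_2^R(X,Y)=0$, we have $W\cong\Omega_1X\otimes\Omega_1Y$. Thus $\mu(W)=f_1g_1$, and $\mu(\m W)\gs cf_1g_1-w$ by \eqref{pres}. Moreover
\[
W\subseteq\m\,(\partial F_1\otimes G_0)\subseteq\m K\subseteq\m^2E .
\]

Now (1) follows from Lemma \ref{layers}(3). Part (2) is Lemma \ref{layers}(1) for the chain $K,W$ in $\m E$. For (3), apply Lemma \ref{layers}(2) to the chain $E,\ \m E,\ \m K,\ \m W$. It gives
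\[
(1+c)f_0g_0+\mu(\m K)+\mu(\m W)\ls(e-\ell+4)f_0g_0=(a+c+2)f_0g_0 .\qedhere
\]
\end{proof}

The next corollary sharpens \cite[Lemma 4.1]{LM} and the inequality $(1+\alpha)(1+\alpha')\ls e$ from the proof of \cite[Theorem 1.7]{Put}.

\begin{cor}\label{curvs}
Let $R$ be Artinian, and let $M$ and $N$ be nonfree modules of curvatures $\alpha$ and $\alpha'$ with $\Tor_i^R(M,N)=0$ for $i\gg0$. Then $\alpha\alpha'\ls a$ and
\[
(1+\alpha)(1+\alpha')\ls\min_{x,y\in\m}\lambda(R/xy\m)\ls e-\ell+3 .
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{four}(1) and (2) to $\Omega_iM$ and $\Omega_jN$ for $i,j\gg0$, and use Lemma \ref{avg} in each index. The last inequality is trivial if $\ell\ls3$. If $\ell\gs4$, choose $x,y$ with $xy\m^{\ell-3}\ne0$.
\end{proof}

\begin{prop}\label{key}
Let $R$ be Artinian and $M$ a nonfree module with $\Ext^i_R(M,M\oplus R)=0$ for $i\gg0$. Set $\alpha=\curv(M)$ and $\sigma=\alpha+\alpha^{-1}$. Then
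\[
(\sigma+1)(c-\sigma)\ls a .
\]
\end{prop}

\begin{proof}
Let $F$ be the minimal resolution of $M$, and write $b_n=\beta_n(M)$ and $F^*=\Hom_R(F,R)$. Fix $i\gs0$ and put $X=\Omega_iM$. By induction on $i$, we have $\Ext^n_R(M,X)=0$ for $n\gg0$. So for $j\gg0$ the complex
\[
F^*_{j-3}\to F^*_{j-2}\to F^*_{j-1}\to F^*_j
\]
is exact at its two middle terms, and remains so after tensoring with $X$. Let $Y$ be the cokernel of the last map. Then $\Tor_1^R(X,Y)=\Tor_2^R(X,Y)=0$, and $\beta_p(Y)=b_{j-p}$ for $p\ls2$.

Thus Lemma \ref{four}(3) holds with $f_p=b_{i+p}$ and $g_p=b_{j-p}$ for all $j\gg0$. By Lemma \ref{avg} it holds with $f_p=b_{i+p}$ and $g_p=\alpha^{-p}$. This is true for every $i$, so by Lemma \ref{avg} again it holds with $f_p=\alpha^p$ and $g_p=\alpha^{-p}$. For these values $u=w=\sigma$ and $v=\sigma^2-1$. The inequality becomes $c\sigma-\sigma^2+1+c-\sigma\ls a+1$, as desired.
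\end{proof}

For rings that are not Gorenstein we also need a lower bound on the growth of the canonical module; see \cite{JL} for earlier work on this growth.

\begin{prop}\label{omega}
Let $R$ be Artinian and not Gorenstein, with $c\gs4$ and $a\ls2c-4$. Then $\curv(\omega)\gs2$.
\end{prop}

\begin{proof}
Suppose $\curv(\omega)<2$, and set $y=1/\curv(\omega)$, so that $\frac12<y\ls1$. Let $G$ be the minimal resolution of $\omega$, and write $b_n=\beta_n(\omega)$ and $\tau=b_0\gs2$. Inequality \eqref{phi} holds over any Artinian ring, and here $\varphi(2)\gs2$. If $b_1\gs2\tau$, all ratios $b_{n+1}/b_n$ would be at least $2$. Hence $b_1\ls2\tau-1$.

The complex $\Hom_R(G,\omega)$ is exact in positive degrees. For $n\gs2$, let $E=\Hom_R(G_n,\omega)\cong\omega^{b_n}$, and let $K\subseteq\m E$ be the image of the differential. Then $K\cong\coker(\omega^{b_{n-2}}\to\omega^{b_{n-1}})$. So $K$ is presented by $\tau b_{n-1}$ generators and $b_1b_{n-1}+\tau b_{n-2}$ relations, all with coefficients in $\m$.

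Apply Lemma \ref{layers}(2) to the chain $E,\ \m E,\ \m K$, and use \eqref{pres}. As $e-\ell+3=a+c+1\ls3c-3$, we get
\[
\tau b_n+(c\tau-b_1)(b_n+b_{n-1})-\tau b_{n-2}\ls(3c-3)b_n .
\]
By Lemma \ref{avg},
\[
3c-3\gs(1+y)\big(\tau(c+1-y)-b_1\big)\gs(1+y)(2c-1-2y).
\]
The last expression is concave in $y$. It equals $3c-3$ at $y=\frac12$, and $4c-6>3c-3$ at $y=1$. So it exceeds $3c-3$ for $\frac12<y\ls1$, a contradiction.
\end{proof}

\begin{thm}\label{mainAR}
Let $R$ be a CM local ring that satisfies one of the following conditions.
\begin{enumerate}
\item $R$ is not Gorenstein, $c\gs4$, and $e\ls3c+\ell-6$.
\item $R$ is Gorenstein, $c\gs5$, and $e\ls4c+\ell-9$.
\end{enumerate}
If $\Ext^i_R(M,M\oplus R)=0$ for $i\gg0$, then $M$ has finite projective dimension.
\end{thm}

\begin{proof}
The hypothesis on $M$ passes to its syzygies. By Remark \ref{red} we may assume that $R$ is Artinian and $k$ is infinite. Suppose $M$ is not free. By Matlis duality,
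\[
\Tor_i^R(M,M^\vee)=\Tor_i^R(M,\omega)=0\qquad\text{for }i\gg0 .
\]
Set $\alpha=\curv(M)$, $\sigma=\alpha+\alpha^{-1}\gs2$, and $p(z)=(z+1)(c-z)$. Proposition \ref{key} gives $p(\sigma)\ls a$.

Assume (1), so that $a\ls2c-4$. Proposition \ref{omega} and Corollary \ref{curvs} give $\alpha\ls a/2\ls c-2$. Hence $2\ls\sigma\ls c-2+\theta$, where $\theta=1/(c-2)$. The function $p$ is concave, and
\[
p(2)=3c-6,\qquad p(c-2+\theta)=2c-3+\theta-\theta^2 .
\]
Both values exceed $2c-4$. So $p(\sigma)>a$, a contradiction.

Assume (2), so that $a\ls3c-7$. The module $M^\vee$ is also nonfree and satisfies the same hypothesis as $M$. Exchanging the two if necessary, we may assume $\alpha\ls\curv(M^\vee)$. By Corollary \ref{curvs},
\begin{equation}\label{upper}
\alpha(\sigma+2)=(1+\alpha)^2\ls\min_{x,y\in\m}\lambda(R/xy\m)\ls e-\ell+3\ls4c-6 .
\end{equation}
On the other hand,
\begin{equation}\label{lower}
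(\sigma-2)(\sigma-c+3)=3c-6-p(\sigma)\gs1 .
\end{equation}

If $c\gs7$, then \eqref{lower} gives $\sigma>c-3$ and $\sigma>17/4$. So $\alpha>4$ and $\alpha(\sigma+2)>4(c-1)$, contradicting \eqref{upper}.

If $c=6$, then \eqref{lower} gives $\sigma>18/5$. So $\alpha>13/4$ and $(1+\alpha)^2>18$, again contradicting \eqref{upper}.

Finally let $c=5$. Then $\sigma\gs3$, so $\alpha>13/5$ and $\alpha(\sigma+2)>13$. Now \eqref{upper} forces $e=\ell+11$ and
\begin{equation}\label{small}
\lambda(xy\m)\ls\ell-3\qquad\text{for all }x,y\in\m .
\end{equation}
Since $e>c+2$, we have $\ell\gs4$.

We claim that $\m^3$ is principal. Let $V=\m/\m^2$. The triples $(x,y,z)$ with $xyz\m^{\ell-4}\ne0$ form a nonempty Zariski open subset $U$ of $V^3$. For such a triple, $xyz$ spans a line in $\m^3/\m^4$. Also $\lambda(xy\m^2)\gs\ell-4$, so $\lambda(xy\m/xy\m^2)\ls1$ by \eqref{small}. Hence this line is the image of $xy\m$, and it does not depend on $z$. By symmetry, two triples of $U$ that differ in one coordinate give the same line. Any two triples of $U$ can be joined to a common general triple by changing one coordinate at a time inside $U$. So the line is constant on $U$. As $U$ is dense, it equals $\m^3/\m^4$, proving the claim.

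It follows that $\m^3=x\m^2$ for some $x\in\m$, and that $\m^i$ is principal for all $i\gs3$. The ideal $J=(0:x)\cap\m^2$ has length $\lambda(\m^2/\m^3)$. The ideal $(0:x)\cap\m^3$ has length $\lambda(\m^3/\m^4)=1$ and contains $\m J$. Hence $J\subseteq(0:\m^2)$, which has length $c+1$ because $R$ is Gorenstein. Thus
\[
e\ls1+c+(c+1)+(\ell-3)=\ell+9,
\]
contradicting $e=\ell+11$.
\end{proof}

\begin{cor}\label{corAR}
Conjecture \ref{ARC} holds for a CM local ring $R$ in each of the following cases.
\begin{enumerate}
\item $e\ls\max\{3c+\ell-6,\ 3c-2,\ 10\}$.
\item $R$ is Gorenstein and $e\ls\max\{4c+\ell-9,\ 4c-4,\ 16\}$.
\item $R$ is Gorenstein and $\ell\ls4$.
\end{enumerate}
\end{cor}

\begin{proof}
The conjecture is known for CM rings with $c\ls3$ (\cite[Corollary 5.2]{LM}) and for Gorenstein rings with $c\ls4$ (\cite{Seg}). It is also known when $\ell\ls3$, by \cite[4.1]{HSV} and reduction to $\ov R$. So we may assume that $\ell\gs4$ and $c\gs4$, and that $c\gs5$ if $R$ is Gorenstein. A module of finite projective dimension with $\Ext^{>0}_R(M,R)=0$ is free. It therefore suffices to verify a hypothesis of Theorem \ref{mainAR}.

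In case (1), we have $10\ls3c-2\ls3c+\ell-6\ls4c+\ell-9$. If $R$ is Gorenstein with $\ell=4$, then $\m^2\subseteq(0:\m^2)$ in $\ov R$, so $e\ls2c+2\ls4c+\ell-9$. This settles (3), and (2) for $\ell=4$. If $\ell\gs5$, then $16\ls4c-4\ls4c+\ell-9$, which completes (2).
\end{proof}

\begin{remark}\label{limit}
Suppose Conjecture \ref{ARC} held for all CM rings with $e\ls f(c)$, where $f(c)/c$ is unbounded. Then it would hold for all CM rings. Indeed, a counterexample reduces to one over an Artinian ring $A$. By flat base change it gives one over $B=A[y_1,\dots,y_m]/(\underline y)^2$ for every $m$, and
\[
e(B)=(m+1)e(A)\ls e(A)\codim(B).
\]
So, short of the full conjecture, a bound in terms of $c$ can only be linear. We do not know whether the coefficient $4$ of the Gorenstein case can be reached for all CM rings.
\end{remark}

\end{document}
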